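\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem{fact}{Fact}

\def\F{\mathbb F}
\def\P{\mathbb P}
\def\cD{\mathcal D}
\def\cX{\mathcal X}
\def\fq{\mathbb F_{q^2}}
\def\div{{\rm div}}
\def\frx{{\rm Fr}}

\begin{document}

\title[Maximal curves in characteristic two]{A short proof of the
Abd\'on--Torres theorem on maximal curves in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Math. Subj. Class.: Primary 11G20, Secondary 14G15}

\begin{abstract}
For $q=2^t$, the second largest genus of an $\fq$-maximal curve is
$q(q-2)/4$. Abd\'on and Torres proved that a maximal curve with
$(q-1)(q-2)/4<g\le q(q-2)/4$, having $q/2$ as a non-gap at some point, is
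given over $\fq$ by $\sum_{i=1}^{t}y^{q/2^i}=x^{q+1}$. We give a short proof,
uniform in $q$, from the Riemann--Roch theorem and the linear equivalence
$qP+\frx(P)\sim(q+1)Q$.
\end{abstract}

\maketitle

{\bf 1.} Curves in this note are projective, nonsingular and geometrically
irreducible, and their points are taken over an algebraic closure $K$ of
$\fq$. A curve $\cX$ of genus $g$ over $\fq$ has at most $q^2+1+2qg$ rational
points, and it is {\em $\fq$-maximal} when equality holds. Every such curve
satisfies the linear equivalence
\begin{equation}\label{fe}
qP+\frx(P)\sim(q+1)Q\qquad\text{for all }P\in\cX,\ Q\in\cX(\fq),
\end{equation}
where $\frx$ is the $q^2$-power Frobenius map; see \cite[Cor. 1.2]{fgt}, and
\cite[Lemma 1]{rs} for rational $P$. This is the only property of maximal
curves needed to prove the Theorem below.

The largest genus of an $\fq$-maximal curve is $g_1:=q(q-1)/2$ \cite{ihara},
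and only the Hermitian curve has it \cite{rs}. The next one is
$g_2:=\lfloor(q-1)^2/4\rfloor$ \cite{sx}, \cite{ft1}. Uniqueness in genus
$g_2$ was proved for odd $q$ in \cite[Thm. 3.1]{fgt}. For $q=2^t$ the
relevant plane curve is
\begin{equation}\label{curve}
T(y)=x^{q+1},\qquad\text{where}\quad T(y):=\sum_{i=1}^{t}y^{q/2^i}.
\end{equation}
Our aim is a simpler proof of the following result of Abd\'on and Torres
\cite{at}.

\begin{theorem*}
Let $q=2^t$ and let $\cX$ be an $\fq$-maximal curve of genus $g$. Assume that
\begin{enumerate}
\item[(i)] $(q-1)(q-2)/4<g\le g_2=q(q-2)/4$, and
\item[(ii)] $q/2$ is a Weierstrass non-gap at some point $P_0\in\cX$.
\end{enumerate}
Then $g=g_2$, and $\cX$ is $\fq$-isomorphic to the nonsingular model of
\eqref{curve}.
\end{theorem*}

The proof in \cite{at} uses Castelnuovo's bound, a characterization of the
Hermitian curve, and St\"ohr--Voloch theory \cite{sv}. It writes down a
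general plane equation for $\cX$ and removes the unwanted coefficients by an
induction involving Hasse derivatives; $q=4$ needs a separate argument.
Korchm\'aros and Torres \cite{kt2} later removed (ii) and weakened (i), by
reducing to the Theorem; see also \cite[Thm. 10.45]{hkt}. Recently Ma and
Wang \cite{mw} showed that maximal curves in a much wider range of genera are
quotients of the Hermitian curve, and Tafazolian \cite{taf} treated the
analogous curves with $\dim|(q+1)Q|\ge4$. These two works use the embedding
theorem of \cite{kt1} and pass through Galois coverings of the line.

Our proof expands $y$ as $z_0^q+z_1^qx+z_2^qx^2$ and identifies the three
coefficients from their zeros and poles. Up to constants they are $y$, $x$
and $x^2$, so the expansion itself is an equation for $\cX$. Two ingredients
come from earlier work, and both are proved here directly. The identities in
Fact \ref{fact1} are a special case of those in \cite[\S2]{kt1}, which rest
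on a theorem of Garcia and Voloch \cite{gv}; in \cite[\S3]{kt1} the
coefficients are then studied through the dual curve. The absence of finite
ramification of $x$, and the pole orders $q^2/2$ and $q^2$ of the first two
Hasse derivatives of $y$, appear in \cite[\S3]{at} (for the former see also
\cite{ft2}), and we compute these orders in the same way. The saving comes
from combining the two. Those derivatives are $z_1^q$ and $z_2^q$, so $z_1$
and $z_2$ have pole orders only $q/2$ and $q$, which forces them to be
polynomials in $x$.

The proof occupies \S\S2--3. In \S4, which is not needed for the Theorem, we
add a short argument for the known fact that (i) implies (ii).
\medskip

{\bf 2. Proof of the Theorem.} No $g$ satisfies (i) when $q=2$, so $q\ge4$.
Put $m:=q/2$; then (i) gives $g>(m-1)^2$. By (ii) there is $x\in K(\cX)$ with
pole divisor $mP_0$. For $P\ne P_0$ we write
$$
e_P:=v_P(x-x(P)),\qquad\text{so that}\quad 1\le e_P\le m .
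$$
Riemann--Roch spaces $L(\cdot)$ and linear spans are taken over $K$. The
following count is a variant of the usual proof of Riemann's inequality, cf.
\cite[\S3.11]{sti}.

\begin{lemma}\label{lemma1}
We have $L(qP_0)=\langle1,x,x^2\rangle$.
\end{lemma}

\begin{proof}
Applying \eqref{fe} with a rational point $Q\ne P_0$, we get a function $y$
with pole divisor $qP_0+\frx(P_0)$. The degrees $m$ and $q+1$ of $x$ and $y$
are coprime, so $K(\cX)=K(x,y)$.

Let $w\in L(qP_0)$, and put $r:=[K(x,w):K(x)]$ and $s:=m/r$. The products
$w^iy^j$ with $0\le i<r$, $0\le j<s$ form a basis of $K(\cX)$ over $K(x)$.
Hence, for large $n$, the functions $x^hw^iy^j$ with $0\le h\le n-2i-2j$ are
$m(n+3-r-s)$ linearly independent elements of $L(nmP_0+(s-1)\frx(P_0))$. By
Riemann--Roch this space has dimension $nm+s-g$. Therefore
$$
g\le m(r+s-3)+s=(m-1)^2-(s-1)\bigl(m(r-1)-1\bigr).
$$
Since $g>(m-1)^2$, we must have $r=1$. Thus $w$ lies in $K(x)\cap L(qP_0)$,
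and so it is a polynomial in $x$ of degree at most $2$.
\end{proof}

\begin{corollary}\label{cor1}
The point $P_0$ is $\fq$-rational.
\end{corollary}

\begin{proof}
Suppose that $P:=\frx(P_0)\ne P_0$; then also $\frx(P)\ne P$. Comparing
\eqref{fe} at $P_0$ and at $P$, we find a function with divisor
$(q-1)P+\frx(P)-qP_0$. By Lemma \ref{lemma1} its order $q-1$ at $P$ equals
$e_P$ or $2e_P$. This is impossible, as $q-1$ is odd and larger than $m$.
\end{proof}

We may therefore take $x$ in $F:=\fq(\cX)$, and it remains to prove the next
statement.

\begin{proposition}\label{prop1}
Let $q=2m=2^t\ge4$ and let $\cX$ be $\fq$-maximal of genus $g$, with
$0<g\le g_2$. Suppose that $P_0\in\cX(\fq)$, that $x\in F$ has pole divisor
$mP_0$, and that $L(qP_0)=\langle1,x,x^2\rangle$. Then $g=g_2$, and $\cX$ is
$\fq$-isomorphic to the nonsingular model of \eqref{curve}.
\end{proposition}
\smallskip

{\bf 3. Proof of Proposition \ref{prop1}.} Fix a rational point $P_1\ne P_0$
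and translate $x$ so that $x(P_1)=0$. By \eqref{fe} there is $y\in F$ with
$$
\div(y)=(q+1)P_1-(q+1)P_0 .
$$
Then $L((q+1)P_0)=\langle1,x,x^2,y\rangle$, and $F=\fq(x,y)$ because $x$ and
$y$ have coprime degrees.

\begin{claim*}
We have $g=g_2$ and, after multiplying $y$ by an element of $\fq^*$,
\begin{equation}\label{herm}
y^q+y=x^{q+1}+ax^{2q+2}\qquad\text{for some }a\in\F_q^* .
\end{equation}
\end{claim*}

The proposition follows quickly from this. Choose $\gamma\in\fq$ with
$\gamma^{q+1}=a$, and put $X:=\gamma x$, $Y:=ay$. Multiplying \eqref{herm} by
$a$ gives
$$
T(Y)^2+T(Y)=Y^q+Y=(X^{q+1})^2+X^{q+1}.
$$
So $T(Y)+X^{q+1}$ equals its own square. It vanishes at $P_1$, hence it is
zero. As $F=\fq(X,Y)$ and $[F:\fq(X)]=m=\deg T$, the relation $T(Y)=X^{q+1}$
is a defining equation of $F$ over $\fq$.
\smallskip

({\em Proof of the Claim.}) For $P\ne P_0$, \eqref{fe} provides a function
\begin{equation}\label{fP}
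f_P=y+h_P(x)\qquad\text{with}\quad\div(f_P)=qP+\frx(P)-(q+1)P_0,
\end{equation}
where $h_P$ is a polynomial over $K$ of degree at most $2$.

The function $x$ is not a square in $F$, since no element of $L(qP_0)$ has
pole order $m/2$. As $[F:F^q]=q$, it follows that $1,x,\dots,x^{q-1}$ is a
basis of $F$ over $F^q$. Write $y=\sum_{i=0}^{q-1}z_i^qx^i$ with $z_i\in F$.

\begin{fact}\label{fact1}
The following identities hold:
\begin{align}
y&=z_0^q+z_1^qx+z_2^qx^2,\label{A}\\
y^q&=z_0+z_1x^q+z_2x^{2q}.\label{B}
\end{align}
\end{fact}

\begin{proof}
Since $x$ is separating, all but finitely many points $P\ne P_0$ satisfy
$e_P=1$ and are poles of no $z_i$. For such a point,
$$
h_P(x)+\sum_i z_i(P)^qx^i=f_P+\sum_i\bigl(z_i+z_i(P)\bigr)^qx^i
$$
vanishes at $P$ to order at least $q$. The left side is a polynomial of
degree less than $q$ in the local parameter $x-x(P)$, so it is zero. Thus
$z_i(P)=0$ for $i\ge3$, and $f_P(\frx(P))=0$ reads
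$$
y(P)^{q^2}=z_0(P)^q+z_1(P)^qx(P)^{q^2}+z_2(P)^qx(P)^{2q^2}.
$$
Taking the $q$th root of this equation, we see that \eqref{A} and \eqref{B}
hold at infinitely many points, hence identically.
\end{proof}

\begin{fact}\label{fact2}
At every point $P\ne P_0$ we have $e_P=1$, and $z_0,z_1,z_2$ are regular.
Moreover $z_1(P_1)=z_2(P_1)=0$ and $v_{P_1}(z_0)\ge q+1$.
\end{fact}

\begin{proof}
If $e_P=m$, then $qP\sim qP_0$, and \eqref{fe} gives $\frx(P)\sim P_0$. This
is impossible because $g>0$. Hence $0<e_P<2e_P<q$.

Put $u:=x-x(P)$. By \eqref{A}, each $f\in\langle1,x,x^2,y\rangle$ has the
form $w_0^q+w_1^qu+w_2^qu^2$ with $w_i\in K(\cX)$. The orders at $P$ of the
nonzero terms are distinct modulo $q$, so
\begin{equation}\label{min}
v_P(f)=\min_{0\le i\le2}\bigl(q\,v_P(w_i)+ie_P\bigr).
\end{equation}
First take $f=f_R$, where $\frx(R)=P$. By \eqref{fP} its order at $P$ is $1$
or $q+1$. So one of $0,e_P,2e_P$ equals $1$, that is, $e_P=1$.

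Next take $f=y$, for which $w_1=z_1$ and $w_2=z_2$. As $v_P(y)\ge0$ and
$q>2$, \eqref{min} shows that $z_1$ and $z_2$ are regular at $P$. As
$v_{P_1}(y)=q+1$, it also shows that they vanish at $P_1$. Both assertions on
$z_0$ now follow from \eqref{B}.
\end{proof}

We now determine $z_1$, $z_2$ and $z_0$ from their pole orders
$\rho:=-v_{P_0}$. By Fact \ref{fact2}, $\div(dx)=(2g-2)P_0$. Since $q+1$ is
odd, $dy$ has a pole of order $q+2$ at $P_0$. From \eqref{A} we get
$dy=z_1^q\,dx$, and so
$$
q\rho(z_1)=q+2g\le q+2g_2=qm .
$$
Thus $z_1$ is a nonzero element of $L(mP_0)=\langle1,x\rangle$ vanishing at
$P_1$. Hence $z_1=cx$ with $c\in\fq^*$, and $g=g_2$. Dividing $y$ by $c^q$
divides each $z_i$ by $c$, so we may assume that
$$
z_1=x,\qquad dy=x^q\,dx .
$$
Adding \eqref{A} to the $q$th power of \eqref{B} eliminates $z_0$:
$$
z_2^q\,(x+x^{q^2})^2=y^{q^2}+y+x^q(x+x^{q^2}).
$$
On the right, $y^{q^2}$ has pole order $q^3+q^2$ and the other terms have
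smaller pole order. So $q\rho(z_2)+q^3=q^3+q^2$, that is, $\rho(z_2)=q$. Then
$z_0^q=y+x^{q+1}+z_2^qx^2$ gives $\rho(z_0)=q+1$. By Fact \ref{fact2},
$z_2\in L(qP_0-P_1)$ and $\div(z_0)=\div(y)$. Therefore
$$
z_2=ax^2+bx,\qquad z_0=\lambda y\qquad(a,b,\lambda\in\fq,\ a\ne0),
$$
and \eqref{B} becomes
$$
y^q+\lambda y=x^{q+1}+ax^{2q+2}+bx^{2q+1}.
$$
Differentiating, we get $\lambda x^q=x^q+bx^{2q}$. So $\lambda=1$ and $b=0$,
which is the equation in \eqref{herm}. Finally, \eqref{A} now reads
$y^q+y=x^{q+1}+a^qx^{2q+2}$, whence $a^q=a$. This proves the Claim, and with
it Proposition \ref{prop1} and the Theorem.\qed
\medskip

{\bf 4. The hypothesis on non-gaps.} The next result is due to Korchm\'aros
and Torres \cite{kt2} (for $q=4$, to \cite{at}), as is the idea of finding
$P_0$ at the vertex of a quadric cone. Rulings of scrolls play a similar role
in \cite{mw} and \cite{taf}. Let $\cX$ be $\fq$-maximal and
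$\cD:=|(q+1)Q|$, with $Q\in\cX(\fq)$. In this section only, we quote three
further results:
\begin{enumerate}
\item[(a)] $\cD$ is very ample \cite[Thm. 2.5]{kt1};
\item[(b)] $\dim\cD\ge3$ if $g<g_1$ \cite[Thm. 2.4]{ft2};
\item[(c)] a curve of degree $d$ spanning $\P^r$, $r\ge3$, has genus at most
$(2d-r-1)^2/(8(r-1))$ (Castelnuovo's bound; see \cite[\S2.1]{kt2}).
\end{enumerate}

\begin{proposition}\label{prop2}
In the Theorem, hypothesis {\rm(i)} implies hypothesis {\rm(ii)}.
\end{proposition}

\begin{proof}
By (i), $q=2m\ge4$ and $16g>(2q-3)^2-1$; by parity, $16g>(2q-3)^2$. So (c)
excludes both $\dim\cD\ge4$ and $\dim|2(q+1)Q|\ge9$. Thus $\cD$ embeds $\cX$
in $\P^3$ with degree $q+1$, and the ten quadratic monomials are linearly
dependent on $\cX$. Hence $\cX$ lies on a quadric, which is irreducible
because $\cX$ spans $\P^3$. By \eqref{fe}, at each point of $\cX$ some plane
has contact of order at least $q$.

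Suppose that the quadric is smooth, so isomorphic to $\P^1\times\P^1$ over
$K$. One of the two projections has degree at most $m$ on $\cX$. As $g>0$, it
has ramification index $e\ge2$ at some point $P$. In suitable coordinates the
embedding is $(1:u:w:uw)$, with $v_P(u)=e$ and $w(P)=0$; by (a),
$v_P(w)=1$. The orders of contact of planes at $P$ are then $0,1,e,e+1$. All
of them are less than $q$, a contradiction.

So the quadric is a cone, and projection from its vertex $V$ maps $\cX$ onto
a conic. Since $q+1$ is odd, $V$ lies on $\cX$, and the map to the conic has
degree $q/2=m$. In suitable coordinates the embedding is $(1:w:wu:wu^2)$,
where $v_V(w)=1$ and $u$ is a function of degree $m$ with a zero of some
order $e\le m$ at $V$. The orders of contact at $V$ are $0,1,e+1,2e+1$. Thus
$2e+1\ge q$, so $e=m$, and $1/u$ has pole divisor $mV$.
\end{proof}

\end{document}
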